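# Pushouts of flows via the Yoneda lemma: a short proof of Gaucher's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher proved that a pushout of flows along a q-cofibrant replacement of an order-reflecting inclusion of posets induces trivial h-cofibrations on spaces of execution paths. We give a short proof using only modules over flows, lifting properties and the Yoneda lemma. It needs no explicit cofibrant replacement, no description of the paths in a pushout, and no second model structure on flows. It applies to every q-cofibration that is injective on states and a weak homotopy equivalence on path spaces.

## 1. Introduction

A *flow* $X$ is a small semicategory enriched in spaces. It has a set of states $X^0$, path spaces $X(x,y)$ (written $\mathbb P_{x,y}X$ in [G1]), and an associative composition. A poset is viewed as a flow with one path from $x$ to $y$ if $x<y$, and none otherwise. An inclusion of posets $P\subset Q$ is *order-reflecting* if $P$ has the order induced from $Q$. A *q-cofibrant replacement* of it is a q-cofibration $P^{\rm cof}\to Q^{\rm cof}$ of q-cofibrant flows, together with trivial q-fibrations $P^{\rm cof}\to P$ and $Q^{\rm cof}\to Q$ making the evident square commute.

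**Theorem A** (Gaucher [G1, Theorem 8.4]). *Let $f\colon X\to Y$ be a pushout of a q-cofibrant replacement of an order-reflecting inclusion of posets. Then $X(u,v)\to Y(fu,fv)$ is a trivial h-cofibration for all $u,v\in X^0$.*

We prove the following more general statement.

**Theorem B.** *Let $i\colon A\to B$ be a q-cofibration of flows which is injective on states and such that every map $A(a,a')\to B(ia,ia')$ is a weak homotopy equivalence. In every pushout of flows*

$$
\begin{array}{ccc}
A&\xrightarrow{\ g\ }&X\\
{\scriptstyle i}\big\downarrow\ &&\ \big\downarrow{\scriptstyle f}\\
B&\xrightarrow{\ g'\ }&Y,
\end{array}
\tag{1}
$$

*the map $X(u,v)\to Y(fu,fv)$ is a trivial h-cofibration for all $u,v\in X^0$.*

*Theorem B implies Theorem A.* Trivial q-fibrations are bijective on states, so $P^{\rm cof}\to Q^{\rm cof}$ is injective on states. For $x,y\in P$, the spaces $P^{\rm cof}(x,y)$ and $Q^{\rm cof}(x,y)$ map compatibly, by weak homotopy equivalences, to the same space $P(x,y)=Q(x,y)$. The map between them is therefore a weak homotopy equivalence. ∎

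### Previous results

A special case of Theorem A is [G2, Proposition 8.8]. To my knowledge, the only previous proof of the full statement is the one in [G1]. It has four ingredients.

1. An explicit replacement $\operatorname{Ch}(P)$, with cell decompositions obtained from a normal form for simplices [G1, §3].
2. A computation of pushouts by words and relations, with a further argument for $\Delta$-Hausdorff spaces [G1, §4].
3. The analysis of path spaces under cell attachments and transfinite towers in [G3, Theorems 5.4 and 5.5].
4. A Hurewicz model structure on flows, its comparison with the q-model structure, and the gluing lemma [G1, §§6–8].

Related results are known for categories. Full inclusions of enriched categories are stable under pushout [S, Proposition 3.1]. So are fully faithful functors of $\infty$-categories ([MW, Lemma 6.3.10], [HRS, Theorem 2.4]). Neither result gives Theorem A: the first assumes isomorphisms on hom-objects, and the second concerns homotopy pushouts and weak homotopy types.

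Berger and Moerdijk proved that the endomorphism monoids of a cofibrant enriched category on two objects are cofibrant [BM2, Theorem 1.15], and Muro generalized their theorem [M, §7]. Both proofs rest on a detailed analysis of cell attachments. Proposition 2 below is a relative statement of this kind for flows.

### What is new

The contribution is the proof, together with the generality of Theorem B. It uses none of the ingredients 1–4 and none of the results just quoted. It has three steps.

- **§3.** If $A\to B$ is a q-cofibration, so is the map from $A$ to any full subflow of $B$ containing its image. We prove this by extending a trivial fibration from the full subflow to $B$, using one pullback formula.
- **§4.** Consequently, an $X$-module that fibres over a $Y$-module extends to a $Y$-module.
- **§5.** The lifting problems that Theorem B asks us to solve form such an $X$-module. The extended action solves them.

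Several ideas are borrowed. The factorization through a full subflow is the one Gaucher uses for $\operatorname{Ch}$. Studying a pushout through its modules and Kan extensions is the method of [MW] and [HRS]. Transferring an action by lifting against an object of endomorphisms is familiar from operad theory; see [BM1, Theorem 3.5].

## 2. Conventions and modules

As in [G1], $\mathsf{Top}$ is the category of either $\Delta$-generated spaces or $\Delta$-Hausdorff $\Delta$-generated spaces. The proof is the same in both cases. We use the following standard facts, which make up the setting of Theorem A (see [G1, §2], [G3, §2 and Appendix B] and [G4]).

**(a)** $\mathsf{Top}$ is locally presentable and cartesian closed. We write $U^K$ for the internal hom. Products, pullbacks and spaces defined by equations are limits in $\mathsf{Top}$. All maps given by formulas below are continuous by cartesian closedness.

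**(b)** A map of spaces is a *trivial q-fibration* if it has the right lifting property against all $\partial D^n\subset D^n$, $n\ge0$. It is an *h-fibration* if it has the homotopy lifting property for all spaces in $\mathsf{Top}$. The *trivial h-cofibrations* are the maps with the left lifting property against all h-fibrations.

Both kinds of fibration are stable under pullback. They are also stable under adding an isolated point to source and target, since disks and intervals are connected. If $U\to V$ is an h-fibration, then so is $U^K\to V^K$, by adjunction.

**(c)** Flows have a *q-model structure*. Its fibrations are the maps that are Serre fibrations on all path spaces. Its weak equivalences are the maps that are bijective on states and weak homotopy equivalences on all path spaces. Thus its trivial fibrations are the maps that are bijective on states and trivial q-fibrations on all path spaces.

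The functor $X\mapsto X^0$ preserves colimits, since it has a right adjoint (put exactly one path from each state to each state).

### Modules

We compose paths from left to right: $\alpha\in X(x,y)$ and $\beta\in X(y,z)$ give $\alpha\beta\in X(x,z)$. Let $X^+$ be obtained from $X$ by adding an identity $1_x$ to each $X(x,x)$ as a new isolated point. Maps of flows extend by preserving these identities. We write
$$\alpha^*(\gamma)=\alpha\gamma,\qquad\text{so that}\qquad(\alpha\beta)^*=\alpha^*\circ\beta^* .$$

An *$X$-module* $N$ consists of spaces $N(x)$, $x\in X^0$, and continuous maps
$$N(x)\times X(x,y)\to N(y),\qquad (n,\alpha)\mapsto n\alpha,$$
with $(n\alpha)\beta=n(\alpha\beta)$. We put $n1_x=n$. Modules can be restricted along any map of flows, and we omit that map from the notation.

Module maps $L\to N$ form a space $\operatorname{Hom}_X(L,N)$, defined inside $\prod_xN(x)^{L(x)}$ by the equations $\theta(l\alpha)=\theta(l)\alpha$. The Yoneda lemma is the homeomorphism
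$$\operatorname{Hom}_X(X^+(x,-),N)\cong N(x),\qquad \theta\mapsto\theta(1_x), \tag{2}$$
whose inverse sends $n$ to $\gamma\mapsto n\gamma$.

For $S\subset B^0$, let $B|_S$ be the full subflow of $B$ on $S$. Each $b\in B^0$ gives a $B|_S$-module $R_b$, with
$$R_b(s)=B^+(b,s)\qquad(s\in S).$$
Each $\beta\in B(b,b')$ gives a module map $\beta^*\colon R_{b'}\to R_b$. If $b\in S$, then $R_b=(B|_S)^+(b,-)$.

Call a map of modules a *trivial fibration* if it is a trivial q-fibration at each state. Call a module $L$ *projective* if $\operatorname{Hom}(L,-)$ takes trivial fibrations to trivial q-fibrations of spaces. By (2), the modules $X^+(x,-)$ are projective. The next lemma is the usual cofibrant replacement of diagrams.

**Lemma 1.** *For every module $R$ over a flow $C$, there is a trivial fibration $L\to R$ with $L$ projective.*

*Proof.* By (2), the trivial fibrations are the maps with the right lifting property against the set of maps
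$$\partial D^n\times C^+(s,-)\to D^n\times C^+(s,-)\qquad(n\ge0,\ s\in C^0).$$
By (a), colimits of modules are computed statewise and every space is small. So the domains of these maps are small, by (2). The small object argument [H, Theorem 2.1.14] gives a trivial fibration $L\to R$ such that $\varnothing\to L$ lifts against all trivial fibrations.

Let $N\to M$ be a trivial fibration. Then the map of modules
$$N^{D^n}\to N^{\partial D^n}\times_{M^{\partial D^n}}M^{D^n},$$
formed statewise, is again a trivial fibration, because $(D^m\times D^n,\partial(D^m\times D^n))\cong(D^{m+n},\partial D^{m+n})$. So $\varnothing\to L$ lifts against it. By adjunction, $\partial D^n\subset D^n$ lifts against $\operatorname{Hom}_C(L,N)\to\operatorname{Hom}_C(L,M)$. ∎

## 3. Restricting a cofibration

**Proposition 2.** *Let $i\colon A\to B$ be a q-cofibration and let $i(A^0)\subset S\subset B^0$. Then the induced map $i'\colon A\to B|_S$ is a q-cofibration.*

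*Proof.* Factor $i'$ as a q-cofibration $j\colon A\to C$ followed by a trivial q-fibration $r\colon C\to B|_S$. Identify $C^0$ with $S$ by means of $r$. We will extend $r$ to a trivial q-fibration $E\to B$.

Regard the $R_b$ as $C$-modules through $r$. For each $b\in B^0$, choose a projective $C$-module $L_b$ and a trivial fibration $q_b\colon L_b\to R_b$ as follows.

- If $b\in S$, take $L_b=C^+(b,-)$ and let $q_b$ be induced by $r$.
- If $b\notin S$, use Lemma 1.

Define a flow $E$ with states $B^0$ and path spaces
$$E(b,b')=\{(\beta,\theta)\in B(b,b')\times\operatorname{Hom}_C(L_{b'},L_b)\ :\ q_b\circ\theta=\beta^*\circ q_{b'}\}.$$
Composition is $(\beta,\theta)(\beta',\theta')=(\beta\beta',\theta\circ\theta')$. The projection $E(b,b')\to B(b,b')$ is a pullback of
$$q_b\circ-\ \colon\ \operatorname{Hom}_C(L_{b'},L_b)\to\operatorname{Hom}_C(L_{b'},R_b),$$
which is a trivial q-fibration because $L_{b'}$ is projective. Hence $E\to B$ is a trivial q-fibration of flows.

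For $s,t\in S$, the Yoneda lemma (2) gives
$$E(s,t)\cong B(s,t)\times_{B^+(s,t)}C^+(s,t)\cong C(s,t).$$
Thus $c\mapsto(r(c),c^*)$ is an isomorphism of flows $C\cong E|_S$ over $B|_S$.

Since $i$ is a q-cofibration, $E\to B$ has a section $\sigma$ such that $\sigma\circ i$ is the composite $A\xrightarrow{j}C\cong E|_S\subset E$. This section is the identity on states. It therefore restricts to a map $\sigma'\colon B|_S\to C$ with $\sigma'\circ i'=j$ and $r\circ\sigma'=\mathrm{id}$. So $i'$ is a retract of $j$, and is a q-cofibration. ∎

## 4. Extending a module

We first express actions as lifts. Let $M$ be a module over a flow $Z$, and let $p\colon N(z)\to M(z)$, $z\in Z^0$, be any family of maps of spaces. Define a flow $F_Z$ with states $Z^0$ and path spaces
$$F_Z(z,z')=\{(\zeta,\tau)\in Z(z,z')\times N(z')^{N(z)}\ :\ p(\tau(n))=p(n)\zeta\ \text{ for all }n\}.$$
Composition is $(\zeta,\tau)(\zeta',\tau')=(\zeta\zeta',\tau'\circ\tau)$. The projection $F_Z\to Z$ has two properties.

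- **(F1)** A lift of a map $w\colon W\to Z$ to $F_Z$ is the same thing as a $W$-module structure on the spaces $N(wx)$, $x\in W^0$, for which $p$ is a module map. This is the exponential law.
- **(F2)** If all the maps $p$ are h-fibrations, then $F_Z\to Z$ is a q-fibration. Indeed, $F_Z(z,z')\to Z(z,z')$ is a pullback of the h-fibration $N(z')^{N(z)}\to M(z')^{N(z)}$.

Now take the pushout (1), under the hypotheses of Theorem B. Identify $A^0$ with its image $S\subset B^0$. Then
$$Y^0=X^0\sqcup(B^0\setminus S).$$

**Proposition 3.** *Let $M$ be a $Y$-module and $N$ an $X$-module. Let $p\colon N\to M$ be a map of $X$-modules which is an h-fibration at every state of $X$. Then $N$ and $p$ are the restrictions along $f$ of a $Y$-module and a map of $Y$-modules to $M$.*

*Proof.* View $N$ as an $A$-module through $g$, and $M$ as a $B$-module through $g'$. Thus $N(s)$ means $N(gs)$ for $s\in S$, and $M(b)$ means $M(g'b)$ for $b\in B^0$.

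*From $A$ to $B|_S$.* The map $A\to B|_S$ is a weak equivalence by hypothesis and a q-cofibration by Proposition 2. By (F1), the action of $A$ on $N$ is a lift of this map to $F_{B|_S}$. By (F2), the lift extends to a section of $F_{B|_S}\to B|_S$. So the action of $A$ on $(N(s))_{s\in S}$ extends to an action of $B|_S$ for which $p$ is a module map.

*From $B|_S$ to $B$.* We take the right Kan extension over $M$. For $b\in B^0$, put
$$N'(b)=\{(m,\theta)\in M(b)\times\operatorname{Hom}_{B|_S}(R_b,N)\ :\ p(\theta(\gamma))=m\gamma\ \text{ for all }\gamma\}.$$
The formula $(m,\theta)\beta=(m\beta,\theta\circ\beta^*)$ makes $N'$ a $B$-module, and the projection $N'\to M$ is a module map. For $s\in S$, the Yoneda lemma (2) shows that
$$N(s)\to N'(s),\qquad n\mapsto\big(p(n),\ \gamma\mapsto n\gamma\big),$$
is a homeomorphism, with inverse $(m,\theta)\mapsto\theta(1_s)$. These homeomorphisms respect the actions of $B|_S$ and the maps to $M$. Use them to identify $N'(s)$ with $N(s)$.

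*Gluing.* For $b\in B^0\setminus S$, put $N(b)=N'(b)$, with its projection to $M(b)$. We now have maps $p\colon N(y)\to M(y)$ for all $y\in Y^0$, and can form $F_Y$. By (F1), the actions of $X$ and $B$ are lifts $X\to F_Y$ and $B\to F_Y$ of $f$ and $g'$. They agree on $A$ by construction. Since (1) is a pushout, they define a section of $F_Y\to Y$. By (F1), this section is the required $Y$-module structure. ∎

## 5. Proof of Theorem B

Fix $v\in X^0$ and an h-fibration $\rho\colon U\to V$. Define a $Y$-module $M$ by
$$M(y)=V^{Y^+(y,v)},\qquad k\gamma=k\circ\gamma^* .$$
For $x\in X^0$, let $N(x)$ be the space of pairs $(h,k)$ forming a commutative square

$$
\begin{array}{ccc}
X^+(x,v)&\xrightarrow{\ h\ }&U\\
{\scriptstyle f}\big\downarrow\ &&\ \big\downarrow{\scriptstyle \rho}\\
Y^+(x,v)&\xrightarrow{\ k\ }&V.
\end{array}
$$

The formula $(h,k)\alpha=(h\circ\alpha^*,\,k\circ f(\alpha)^*)$ makes $N$ an $X$-module, and $p(h,k)=k$ is a map of $X$-modules $N\to M$. At the state $x$, the map $p$ is a pullback of $U^{X^+(x,v)}\to V^{X^+(x,v)}$, so it is an h-fibration. By Proposition 3, we can extend $N$ and $p$ to $Y$.

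Define $e\colon N(v)\to U$ by $e(h,k)=h(1_v)$. Given a lifting problem $n=(h,k)\in N(u)$, use the extended action to define the continuous map
$$\ell\colon Y^+(u,v)\to U,\qquad \ell(\gamma)=e(n\gamma).$$
The action of $Y$ extends that of $X$, so for $\alpha\in X^+(u,v)$ we have
$$\ell(f(\alpha))=e(n\alpha)=h(\alpha).$$
The map $p$ commutes with the action of $Y$, so for $\gamma\in Y^+(u,v)$ we have
$$\rho(\ell(\gamma))=p(n\gamma)(1_v)=(k\gamma)(1_v)=k(\gamma).$$
Thus $\ell$ solves the lifting problem. We have shown that $X^+(u,v)\to Y^+(u,v)$ lifts against every h-fibration.

For $u\neq v$, this is the theorem. For $u=v$, take a lifting problem for $X(u,u)\to Y(u,u)$ against $\rho$, and add an isolated point to all four corners. The right-hand map is still an h-fibration, so the enlarged problem has a solution. That solution sends $Y(u,u)$ into the preimage $U$ of $V$, and so it solves the original problem. ∎

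This completes the proof of Theorems A and B.

## 6. Complements

We also recover, and extend, [G1, Corollary 8.5].

**Corollary 4.** *Let $f\colon X\to Y$ be a retract of a transfinite composite of pushouts of maps satisfying the hypotheses of Theorem B. Then $X(u,v)\to Y(fu,fv)$ is a trivial h-cofibration for all $u,v\in X^0$.*

*Proof.* Each of the pushouts is injective on states. Consider any chain of flows $(X_\mu)$ whose maps are injective on states. Put $Z^0=\bigcup_\mu X_\mu^0$ and $Z(x,y)=\operatorname{colim}_\mu X_\mu(x,y)$, the colimit being over those $\mu$ with $x,y\in X_\mu^0$. Products of spaces preserve colimits in each variable, and the diagonal is cofinal in a finite power of a chain. Hence these colimits commute with finite products. It follows that $Z$ inherits an associative composition and is the colimit of the chain in flows.

So a transfinite composite as in the statement induces, on each path space, a transfinite composite of maps of spaces. These maps are trivial h-cofibrations by Theorem B. A retract diagram of flows induces retract diagrams of path spaces. Finally, trivial h-cofibrations are closed under transfinite composites and retracts, being defined by a left lifting property. ∎

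**Remark.** The hypothesis on path spaces in Theorem B is necessary, as one sees by taking $g=\mathrm{id}_A$. Injectivity on states cannot be dropped either. The map $\{0,1\}\to\{0\}$ of flows without paths is a q-cofibration and satisfies the hypothesis on path spaces. Its pushout along the inclusion of $\{0,1\}$ into the poset $X=\{0<1\}$ creates a loop, whereas $X(0,0)$ is empty.
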